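\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bGL}{\mathbf{GL}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bO}{\mathbf{O}}
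\newcommand{\bU}{\mathbf{U}}
\newcommand{\Po}{\Pi_{\fo}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\svd}{\operatorname{svd}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Linearizing Toda flows on \\ arbitrary conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when a Toda flow on a conjugacy class of real matrices can be linearized. If the matrices are diagonalizable over $\CC$, with eigenvalues which may be repeated and need not be real, a finite atlas of invariant Euclidean charts turns all Toda flows into decoupled dilations and rotations. On an arbitrary class, the flow associated with a polynomial $p$ has a linearizing atlas if and only if $p(M)$ is diagonalizable over $\CC$. Otherwise it is not even topologically linearizable near some equilibrium. These results hold for all adjoint orbits of all real semisimple Lie algebras. The main tool is a variational normalization of eigenvectors. We also linearize the SVD flows on rectangular matrices with arbitrary singular values.
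\end{abstract}

{\noindent\bf MSC-class:} 37J35; 37C15; 15A23; 22E46.

\section{Introduction}

In Flaschka's variables \cite{Flaschka}, the Toda lattice is an isospectral evolution of Jacobi matrices, which Moser \cite{Moser} solved by inverse spectral methods. The equation makes sense for every real $n\times n$ matrix. Let $\Po$ be the projection onto skew symmetric matrices along upper triangular ones. The {\it Toda flow} associated with a real polynomial $p$ is
\begin{equation}\label{Toda}
\dot M=[M,\Po\,p(M)] .
\end{equation}
Symes \cite{Symes} solved it by a $QR$ factorization, and Deift, Li, Nanda and Tomei \cite{DLNT,DLT} proved integrability on generic symplectic leaves. The flow preserves each conjugacy class
\[ \cO=\{X^{-1}\Lambda X,\ X\in\bGL\},\qquad \bGL=\bGL(n,\RR). \]

A {\it Euclidean chart} is a diffeomorphism from an open subset of $\cO$ onto $\RR^d$. For $\Lambda$ with real, simple spectrum, Leite, Saldanha, Mart\'inez Torres and Tomei \cite[Theorem 1]{LSMT} covered $\cO$ by dense, invariant Euclidean charts in which every Toda flow is linear and diagonal. Such charts had been found for tridiagonal matrices in \cite{LST} and for full flag manifolds in \cite{MT1}. The case of complex or multiple eigenvalues was proposed in \cite{LSMT} for further study.

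Mart\'inez Torres and Tomei have since settled two parts of this problem. In \cite{MT2} they treat regular semisimple orbits of complex semisimple Lie algebras, and those regular orbits of real forms which meet a maximally noncompact Cartan subalgebra. For $\mathfrak{sl}(n,\RR)$, the latter condition again means real, simple spectrum. In \cite{MT3} they allow arbitrary multiplicities for orthogonal conjugacy classes of symmetric matrices, and for their complex and quaternionic counterparts. These theorems leave out real conjugacy classes with a repeated eigenvalue, a non-real eigenvalue or a Jordan block, as well as the singular orbits of a general Lie algebra. Here we treat all of them.

\bigskip
In outline, the construction is as follows. Call a matrix {\it semisimple} if it is diagonalizable over $\CC$. A semisimple class contains a normal matrix $\Lambda$; split $p(\Lambda)=A+S$ into its skew symmetric and symmetric parts. For $M=X^{-1}\Lambda X$, we encode $X$ by $Y=\frac12\log XX^\top$ and by the orthogonal factor $F=[X]_Q$ of its $QR$ factorization. The Toda flow lifts to
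\[ Y(t)=e^{-tA}\,Y\,e^{tA},\qquad F(t)=[e^{tS}F]_Q . \]
The matrix $X$ is defined only up to the centralizer of $\Lambda$, which is not abelian if eigenvalues repeat. The difficulty is to remove this ambiguity in a way which all flows respect. Mostow's decomposition removes its noncompact part. For the compact part, we rotate $F$ so as to {\it maximize the product of the squares of its leading principal minors}.

\begin{theo}\label{main}
Let $\cO$ be the conjugacy class of a real semisimple matrix $\Lambda$ with $r\ge0$ distinct pairs of non-real eigenvalues. Multiplicities are arbitrary. Then $\cO$ has a finite atlas of Euclidean charts
\[ (x,y,z):\cU\to\RR^{d_x}\times\RR^{d_y}\times\RR^{d_z} \]
with the following properties.
\begin{enumerate}
\item Each domain is invariant under all Toda flows, and the flow associated with $p$ becomes
\[ (\dot x,\dot y,\dot z)=(0,By,Cz) \]
for constant matrices $B$ and $C$. The matrix $C$ is diagonal, with entries of the form $\operatorname{Re}(\alpha-\beta)$. The matrix $B$ is skew symmetric and block diagonal, with blocks of size at most two and eigenvalues of the form $i\operatorname{Im}(\alpha-\beta)$. Here $\alpha,\beta$ are eigenvalues of $p(\Lambda)$.
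\item A matrix in $\cU$ is normal if and only if $y=0$.
\item The charts come in families of $2^r$. The domains in each family are disjoint and their union is dense.
\item If the spectrum is real, then $d_x=0$, each domain is dense and contains exactly one diagonal matrix, and each diagonal matrix of $\cO$ lies in exactly one domain.
\end{enumerate}
\end{theo}

For real spectrum, $B=0$. Thus \cite[Theorem 1]{LSMT} is the case of real, simple spectrum, and the locus $y=0$ for real spectrum gives an atlas as in \cite[Theorem 1]{MT3}. For $r>0$, a single chart need not be dense (Subsection \ref{examples}).

The second result covers every Jordan type. For $p(x)=x$, it shows that the hypothesis of Theorem \ref{main} cannot be weakened.

\begin{theo}\label{sharp}
Let $\cO$ be the conjugacy class of any real matrix $\Lambda$. For the Toda flow on $\cO$ associated with $p$, the following are equivalent.
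\begin{enumerate}
\item[(i)] The matrix $p(\Lambda)$ is semisimple.
\item[(ii)] The class $\cO$ is covered by invariant Euclidean charts in which the flow is linear.
\item[(iii)] Near each equilibrium, the flow is topologically conjugate to a linear flow.
\end{enumerate}
A single atlas works for all $p$ satisfying (i), and in it the flows have the form given in item 1 of Theorem \ref{main}.
\end{theo}

Now let $\bG$ be the identity component of a real algebraic subgroup of $\bGL$ which is closed under transposition, and let $\fg$ be its Lie algebra. Examples are the complex and quaternionic general linear groups and the adjoint group of any real semisimple Lie algebra. On an orbit $\cO=\{X^{-1}\Lambda X,\ X\in\bG\}\subset\fg$, we consider Equation \eqref{Toda} for any {\it equivariant} map $p:\cO\to\fg$, that is, $p(X^{-1}MX)=X^{-1}p(M)X$. The standard Toda flow corresponds to $p(M)=M$.

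\begin{theo}\label{lie}
Theorems \ref{main} and \ref{sharp} hold for the orbits of $\bG$ and equivariant maps $p$, with $2^r$ replaced by a number $b(\cO)$. We have $b(\cO)=1$ if the spectrum is real or if $\fg$ is a complex semisimple Lie algebra.
\end{theo}

In particular, taking real spectrum and $y=0$, every partial flag manifold of a real semisimple Lie group is covered by dense Euclidean charts which diagonalize the Toda flows.

\bigskip
The SVD flows of Chu \cite{Chu}, in the form considered in \cite{LSMT}, are
\begin{equation}\label{SVD}
\dot M=M\,\big(\Po\,p(M^\top M)\big)-\big(\Po\,q(MM^\top)\big)\,M
\end{equation}
for polynomials $p$ and $q$. They were linearized in \cite{LSMT} for invertible matrices with simple singular values. Neither restriction is needed.

\begin{theo}\label{mainSVD}
For any real $m\times n$ matrix $\Sigma$, the manifold $\cO^{\svd}_\Sigma$ of $m\times n$ matrices with the singular values of $\Sigma$ has a finite atlas of Euclidean charts which are invariant under all flows \eqref{SVD}. In these charts each flow is linear, with a constant diagonal matrix.
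\end{theo}

Several ingredients come from earlier work. The separation of a Toda flow into rotations and dilations appears in \cite{MT2} for regular orbits. Handling multiplicities by an invariant slice for the orthogonal centralizer is the strategy of \cite{MT3}, whose constrained $QLU$ factorization gives Proposition \ref{slice} for the general linear groups. (That paper also credits Q.~Gu with a counterexample in a Lie-theoretic setting, which we have not examined.) The view of $QR$ dynamics as translation of flags is classical \cite{AM,SV}. Such translations were studied through the Jordan decomposition in \cite{FPS,PS}, and linearizations around their Morse components appear in \cite{PSS}. The new steps here are the variational slice, which works for every $\bG$, the reduction of an arbitrary orbit to that slice, and the converse in Theorem \ref{sharp}. Our charts are $C^\infty$, while those of \cite{LSMT,MT2,MT3} are real analytic. We do not consider profiles, whose isospectral sets may be singular when eigenvalues repeat \cite{M}.

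\medskip
Section \ref{notation} contains notation and examples. The charts are built in Section \ref{linearizing}, and the obstruction is proved in Section \ref{obstruction}. Both sections treat $\bGL$ and the groups of Theorem \ref{lie} together. Section \ref{SVDsection} deals with SVD flows. The standard facts we use are stated in the Appendix.

\section{Notation and small examples}\label{notation}

\subsection{Notation}

From now on, $\bG$ is either $\bGL$ or a group as in Theorem \ref{lie}. Set $\bK=\bG\cap\bO$, where $\bO$ is the orthogonal group, and split $\fg=\fk\oplus\fp$ into skew symmetric and symmetric matrices. We use the inner product $\operatorname{tr}(M_1M_2^\top)$. A matrix as a subscript of a group or Lie algebra denotes a centralizer, as in $\bG_\Lambda$ or $\bK_H$.

Fix a maximal abelian subspace $\fa\subset\fp$ and $H_0\in\fa$ whose eigenspaces are the joint eigenspaces of $\fa$. Every Weyl chamber contains such an $H_0$. After an orthogonal change of basis, $H_0$ is diagonal with non-increasing entries, and $\fa$ is the set of diagonal matrices in $\fg$. {\it Blocks} refer to the eigenspaces of $H_0$. Let $\fl$ be the space of strictly block lower triangular matrices in $\fg$, and let $\bE$ be the group of block diagonal matrices in $\bK$, with Lie algebra $\fe$. Then
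\[ \fg=\fl\oplus\fe\oplus\fa\oplus\fl^\top=\fk\oplus\fa\oplus\fl^\top , \]
so that $\Po$ restricts to the Iwasawa projection $\fg\to\fk$. Set $\bL=\exp\fl$ and $\bU=\exp\fa\,\exp\fl^\top$. For $\bG=\bGL$, the groups $\bE$, $\bL$ and $\bU$ consist of the sign diagonal matrices, the unit lower triangular matrices and the upper triangular matrices with positive diagonal.

For $X\in\bG$, the factors of $X=QR$ lie in $\bK$ and $\bU$, by (Iwasawa) in the Appendix. Write $Q=[X]_Q$. The group $\bG$ acts on $\bK$ by
\[ X*F=[XF]_Q . \]
For $J\in\fg$ and $F(t)=e^{tJ}*F(0)$, differentiating $e^{tJ}F(0)=F(t)R(t)$ gives $F^\top JF=F^\top\dot F+\dot RR^{-1}$, and so
\begin{equation}\label{Fdot}
\dot F=F\;\Po(F^\top JF).
\end{equation}
Hence $F$ is fixed by this flow if and only if $F^\top JF$ is upper triangular. Taking $J=p(M_0)$ and $F(0)=I$ yields Symes' formula for the solution of \eqref{Toda},
\begin{equation}\label{symes}
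M(t)=Q(t)^\top M_0\,Q(t),\qquad Q(t)=[e^{tp(M_0)}]_Q .
\end{equation}

On exterior and tensor powers of $\RR^n$, the group $\bG$ acts as usual and $\fg$ acts by derivations. Set $v_j=e_1\wedge\dots\wedge e_j$. Then
\begin{equation}\label{wedge}
(X*F)\,v_j=XFv_j/|XFv_j| .
\end{equation}
The map $F\mapsto(Fv_1,\dots,Fv_n)$ is injective on the compact group $\bO$, so convergence in $\bK$ may be tested on these vectors.

\subsection{$2\times2$ and $3\times3$ matrices}\label{examples}

For $p(x)=x$ and
\[ M=\begin{pmatrix}\rho\cos\theta&\rho\sin\theta-\kappa\\ \rho\sin\theta+\kappa&-\rho\cos\theta\end{pmatrix},\qquad \det M=\kappa^2-\rho^2, \]
Equation \eqref{Toda} reads $\dot\rho=\dot\kappa=0$, $\dot\theta=-2(\kappa+\rho\sin\theta)$. The class with eigenvalues $\pm i\omega$, $\omega>0$, is a hyperboloid of two sheets, so no Euclidean chart is dense. Each sheet has one equilibrium, surrounded by orbits of period $\pi/\omega$. This is Theorem \ref{main} with $r=1$ and $d_y=2$. On the nonzero nilpotent class we have $\kappa=\pm\rho$, and $\dot\theta$ has a double zero which attracts on one side and repels on the other. No linear flow behaves in this way. Section \ref{obstruction} finds the same phenomenon whenever $p(\Lambda)$ is not semisimple.

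\medskip
To see the normalization at work, take $H=\diag(\lambda,\mu,\lambda)$ with $\lambda\ne\mu$. Let $k_\theta\in\bK_H$ be the rotation by $\theta$ in the plane of $e_1$ and $e_3$, and let
\[ L=\begin{pmatrix}1&0&0\\ z_1&1&0\\ s&z_2&1\end{pmatrix}. \]
The leading principal minors of $k_\theta^\top L$ are $\cos\theta+s\sin\theta$, $\cos\theta+(s-z_1z_2)\sin\theta$ and $1$. Their product is critical at $\theta=0$ exactly when $s=z_1z_2/2$, and then it equals $\cos^2\theta-s^2\sin^2\theta$. The square of this function has its only maximum at $\theta=0$ (mod $\pi$) exactly when $|z_1z_2|<2$. Points with $|z_1z_2|>2$ give matrices $[L]_Q^\top H[L]_Q$ which are already represented in this region, so the whole plane would not be a chart. The region is invariant under the flow $(z_1,z_2)\mapsto(e^{-\tau}z_1,e^{\tau}z_2)$, and we will stretch it onto $\RR^2$ by a map which commutes with this flow.

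\section{Linearizing Toda flows}\label{linearizing}

\subsection{Normalizing eigenvectors}

Fix $H\in\fa$ and split $\fl=\fl_H\oplus\fl^H$, where $\fl^H=[H,\fl]$. Both summands are invariant under conjugation by $\exp\fa$. Notice that $\bE\subset\bK_H$.

\begin{prop}[A dense invariant slice]\label{slice}
There is a smooth map $F_H:\fl^H\to\bK$, with $F_H(0)=I$, having the following properties.
\begin{enumerate}
\item[(a)] The map $(k,Z)\mapsto kF_H(Z)$ is a diffeomorphism from $\bK_H\times\fl^H$ onto an open dense set $\Omega_H\subset\bK$.
\item[(b)] If $D\in\fa$ commutes with $\bK_H$, then $e^D*(kF_H(Z))=kF_H(e^DZe^{-D})$.
\end{enumerate}
\end{prop}

We need some preparation. Let $m_1<\dots<m_s=n$ be the indices at which the blocks end, and set
\[ V=\bigotimes_{i=1}^s\Big(\bigwedge\nolimits^{m_i}\RR^n\Big)^{\otimes2},\qquad v=\bigotimes_{i=1}^s v_{m_i}^{\otimes2},\qquad \Delta(X)=\langle Xv,v\rangle . \]
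Thus $\Delta(X)\ge0$ is the product of the squares of the leading principal minors of orders $m_i$, and $\Delta=1$ on $\bL$. The group $\bK$ acts on $V$ by isometries, and the stabilizer of $v$ in $\bK$ is $\bE$. Also $\fl^\top v=0$ and $[X]_Qv=Xv/|Xv|$.

For $D\in\fa$, let $T_D$ be the operator $u\mapsto e^Du/\Delta(e^D)$ on $V$. It is symmetric, it fixes $v$, and
\begin{equation}\label{TD}
T_D\,Lv=(e^DLe^{-D})\,v\qquad\text{for $L\in\bL$ or $L\in\fl$.}
\end{equation}
Write $T_t=T_{tH_0}$. Since each $m_i$ ends a block, $v$ spans the top eigenspace of $H_0$ on $V$. So there is $\gamma>0$ such that $T_t$ has norm at most $e^{-\gamma t}$ on $v^\perp$ for $t\ge0$.

The first lemma is the familiar description of the big Bruhat cell.

\begin{lemma}\label{cell}
The map $(E,L)\mapsto E\,[L]_Q$ is a diffeomorphism from $\bE\times\bL$ onto the open dense set $\{Q\in\bK\ |\ \Delta(Q)>0\}$.
\end{lemma}

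\begin{proof}
This is the orbit map at $I$ for the action $*$ of the group $\bE\bL$, which has the same dimension as $\bK$. The stabilizer $\bE\bL\cap\bU$ is trivial: its elements are block diagonal, hence in $\bE\cap\bU=\{I\}$. So the map is a diffeomorphism onto an open set $\cC\supset\bE$. This set is invariant under $e^{tH_0}*$, and $\Delta>0$ on it. Conversely, if $\Delta(Q)>0$ then $(e^{tH_0}*Q)v=T_tQv/|T_tQv|\to v$ as $t\to\infty$. Thus $e^{tH_0}*Q$ accumulates only on $\bE$ and eventually enters $\cC$, whence $Q\in\cC$. Finally, $\Delta$ is real analytic and equals $1$ on $\bE$, which meets every component of $\bK$, because $\bK$ is either connected or equal to $\bO$. This gives density.
\end{proof}

Consider the compact manifold $\cX=\bK_Hv$, which lies in the unit sphere of $V$. We say that $u\in V$ {\it peaks at} $\xi\in\cX$ if the restriction of $\langle u,\cdot\rangle$ to $\cX$ attains its maximum only at $\xi$, this maximum is positive, and the Hessian at $\xi$ is nondegenerate. By compactness and the implicit function theorem, the vectors which peak somewhere form an open set, on which $\xi$ depends smoothly on $u$. If $u$ peaks at $\xi$, then $c\,ku$ peaks at $k\xi$ for all $c>0$ and $k\in\bK_H$.

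\begin{lemma}[Contraction sharpens a maximum]\label{sharpen}
Suppose that $\langle u,v\rangle=1$ and $\langle u,\xi\rangle\le1$ for all $\xi\in\cX$. Then $T_tu$ peaks at $v$ for every $t>0$.
\end{lemma}

\begin{proof}
Let $\xi=kv$ with $k\in\bK_H$. The matrix $e^{tH_0}k$ commutes with the diagonal matrix $H$. So do its $QR$ factors, which may be computed separately on each eigenspace of $H$. Hence $T_t\xi/|T_t\xi|=(e^{tH_0}*k)v$ belongs to $\cX$, and
\[ \langle T_tu,\xi\rangle=\langle u,T_t\xi\rangle\le|T_t\xi| . \]
Set $c=\langle\xi,v\rangle\in[0,1]$ and $\varepsilon=1-e^{-2\gamma t}>0$. Then
\[ |T_t\xi|^2\le1-\varepsilon(1-c^2)\le1-\varepsilon(1-c)=1-\tfrac{\varepsilon}{2}|\xi-v|^2 . \]
Therefore $\langle T_tu,\xi\rangle\le1-\frac{\varepsilon}{4}|\xi-v|^2$, while $\langle T_tu,v\rangle=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slice}]
Let $\Omega_H$ be the open set of those $Q\in\bK$ for which $Qv$ peaks somewhere. Write $\delta_tZ=e^{tH_0}Ze^{-tH_0}$. On $\fl$, this flow decreases norms and takes every point to $0$ as $t\to\infty$.

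\medskip\noindent{\it Step 1: the critical point equation.}
We have $\fk_H=\fe\oplus\{Z'-Z'^\top,\ Z'\in\fl_H\}$. So $Z'\mapsto Z'v$ is an isomorphism from $\fl_H$ onto the tangent space $\cT$ of $\cX$ at $v$. By \eqref{TD}, each $T_D$ preserves $\cT$. Being symmetric, it commutes with the orthogonal projection $P_\cT$ onto $\cT$. Define
\[ \Psi:\fl_H\oplus\fl^H\to\cT\times\fl^H,\qquad \Psi(Z'+Z)=(P_\cT\,e^{Z'+Z}v,\ Z). \]
Then $\Psi(0)=0$, and the derivative at $0$, given by $Z'+Z\mapsto(Z'v+P_\cT Zv,Z)$, is invertible. For $D\in\fa$, the map $\Psi$ intertwines conjugation by $e^D$ with $(u,Z)\mapsto(T_Du,e^DZe^{-D})$. For $D=tH_0$, these are two linear flows under which every point tends to $0$. Moving points close to $0$, we see that $\Psi$ is everywhere a local diffeomorphism, that it is injective, and that it is surjective. Hence
\[ \ell(Z)=\exp\Psi^{-1}(0,Z) \]
is an embedding of $\fl^H$ onto $\{L\in\bL\ |\ Lv\perp\cT\}$. It satisfies $\ell(0)=I$ and
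\begin{equation}\label{ell}
\ell(e^DZe^{-D})=e^D\ell(Z)e^{-D},\qquad D\in\fa .
\end{equation}

\medskip\noindent{\it Step 2: a slice for $\Omega_H$.}
Let $W$ be the linear span of $\cX$, with orthogonal projection $P_W$, and set
\[ W_1=\{u\in W\ |\ \langle u,v\rangle=1,\ u\perp\cT\},\qquad \cP=\{u\in W_1\ |\ u\text{ peaks at }v\}. \]
The set $\cP$ contains $v$. It is open in the affine space $W_1$, because $v$ is a critical point of $\langle u,\cdot\rangle$ on $\cX$ for every $u\in W_1$. Define $\eta:\fl^H\to W_1$ by $\eta(Z)=P_W\ell(Z)v$. Then
\[ \cZ=\eta^{-1}(\cP)=\{Z\in\fl^H\ |\ \ell(Z)v\text{ peaks at }v\} \]
is an open neighborhood of $0$. We claim that
\begin{equation}\label{pre}
\bK_H\times\cZ\to\Omega_H,\qquad(k,Z)\mapsto k\,[\ell(Z)]_Q
\end{equation}
is a diffeomorphism.

If $k[\ell(Z_1)]_Q=[\ell(Z_2)]_Q$ with $Z_1,Z_2\in\cZ$, comparing peaks gives $kv=v$, so $k\in\bE$. Lemma \ref{cell} then gives $k=I$ and $Z_1=Z_2$. Thus \eqref{pre} is injective. Given $Q\in\Omega_H$, choose $k'\in\bK_H$ such that $Qv$ peaks at $k'v$; locally, $k'$ may be taken smooth in $Q$. As $\Delta(k'^\top Q)>0$, Lemma \ref{cell} gives $k'^\top Q=E[L]_Q$, with $E$ and $L$ smooth in $Q$. Since $E\in\bK_H$ fixes $v$, the vector $Lv$ peaks at $v$. In particular $Lv\perp\cT$, so $L=\ell(Z)$ with $Z\in\cZ$. Then $Q\mapsto(k'E,Z)$ is a smooth local inverse of \eqref{pre}, and the claim follows.

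\medskip\noindent{\it Step 3: density.}
Let $Q\in\bK$ with $\Delta(Q)>0$. The maximum of $\langle Qv,\cdot\rangle$ on $\cX$ is positive and is attained at some $kv$, $k\in\bK_H$. Lemma \ref{sharpen} applies to a positive multiple of $k^\top Qv$. It shows that $k\,(e^{tH_0}*(k^\top Q))\in\Omega_H$ for all $t>0$. These matrices tend to $Q$ as $t\to0$. By Lemma \ref{cell}, $\Omega_H$ is dense.

\medskip\noindent{\it Step 4: stretching $\cZ$ onto $\fl^H$.}
By \eqref{TD}, \eqref{ell} and Lemma \ref{sharpen}, we have $\delta_t\cZ\subset\cZ$ for $t\ge0$. Let $D\in\fa$ commute with $\bK_H$. Then $T_D$ fixes $\cX$ pointwise, so $T_DP_W=P_W$ and, by transposition, $P_WT_D=P_W$. Hence
\begin{equation}\label{eta}
\eta(e^DZe^{-D})=\eta(Z).
\end{equation}
Choose a smooth function $\chi:W_1\to[0,1]$ which is positive exactly on $\cP$ and equals $1$ near $v$. Let $\psi_t$ be the flow on $\fl^H$ of the complete vector field $\chi(\eta(Z))\,[H_0,Z]$. By \eqref{eta}, it commutes with conjugation by $e^D$. It fixes all points outside $\cZ$, so it preserves $\cZ$. For $Z\in\cZ$, the set $\{\delta_tZ,\ t\ge0\}\cup\{0\}$ is a compact subset of $\cZ$, on which $\chi\circ\eta$ has a positive lower bound. Thus $\psi_tZ\to0$ as $t\to\infty$.

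On a small ball around $0$ we have $\psi_t=\delta_t$ for all $t\ge0$. Therefore $\psi_{-t}\delta_tZ$ is independent of $t$ for large $t$, locally uniformly in $Z\in\fl^H$. The same is true of $\delta_{-t}\psi_tZ$ for $Z\in\cZ$. So
\[ \sigma=\lim_{t\to\infty}\psi_{-t}\delta_t:\ \fl^H\to\cZ \]
is a diffeomorphism, with inverse $\lim_{t\to\infty}\delta_{-t}\psi_t$. It fixes $0$ and commutes with conjugation by $e^D$.

Set $F_H(Z)=[\ell(\sigma(Z))]_Q$. Steps 2 and 3 give (a). Property (b) follows from \eqref{ell} and the identity $e^D*(k[L]_Q)=k\,[e^DLe^{-D}]_Q$.
\end{proof}

\begin{remark}
For $\bG=\bGL$, the factorization in \cite{MT3} shows that one may take instead the explicit map $F_H(Z)=[I+Z]_Q$. In what follows we use only the statement of Proposition \ref{slice}.
\end{remark}

Now let $H\in\fp$ be arbitrary. For $w\in\bK$ and a matrix $S$, write $S^w=w^\top Sw$. Only finitely many of the matrices $H^w$ are diagonal. Choose one $w$ for each of them, and let $\cW$ be the resulting finite set. For $w\in\cW$, put $\fl^w=\fl^{H^w}$ and $F_w(Z)=wF_{H^w}(Z)$.

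\begin{prop}[Covering by slices]\label{cover}
For $w\in\cW$, the map $(k,Z)\mapsto kF_w(Z)$ is a diffeomorphism from $\bK_H\times\fl^w$ onto an open dense set $\Omega_w\subset\bK$. If $S\in\fp$ is a polynomial in $H$, then
\begin{equation}\label{equiv}
e^{S}*(kF_w(Z))=kF_w(e^{S^w}Ze^{-S^w}).
\end{equation}
The sets $\Omega_w$, $w\in\cW$, cover $\bK$.
\end{prop}

\begin{proof}
We have $\bK_Hw=w\bK_{H^w}$, and $S^w\in\fa$ commutes with $\bK_{H^w}$. So the first two claims follow from Proposition \ref{slice}. Let $F\in\bK$. Each $e^{tH}Fv_j$ is a finite sum of real exponentials times constant vectors, so by \eqref{wedge} the limit $F_\infty=\lim_{t\to\infty}e^{tH}*F$ exists. It is a fixed point of the flow. By \eqref{Fdot}, the symmetric matrix $F_\infty^\top HF_\infty$ is upper triangular, hence equal to $H^w$ for some $w\in\cW$. Then $F_\infty\in\bK_Hw\subset\Omega_w$. As $\Omega_w$ is open and invariant under $e^{tH}*$, it contains $F$.
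\end{proof}

\subsection{Euclidean charts for conjugacy classes}\label{charts}

Let $\cO$ be the orbit of an arbitrary $\Lambda\in\fg$. The evaluation $p\mapsto p(\Lambda)$ identifies the equivariant maps $\cO\to\fg$ with the space $\hat\fc$ of matrices in $\fg$ which commute with $\bG_\Lambda$. For $\bG=\bGL$, these are the polynomials in $\Lambda$, by the double commutant theorem. Elements of $\hat\fc$ commute with $\fg_\Lambda$, and in particular with $\Lambda$. So they belong to $\fg_\Lambda$ and commute with each other. Hence the semisimple elements of $\hat\fc$ form a vector space $\fc$.

By (Normal form) in the Appendix, we may choose $\Lambda\in\cO$ so that $\fc$ consists of normal matrices, and we do so from now on. The transpose of a real normal matrix is a real polynomial in that matrix, so $\fc$ is closed under transposition. Fix a symmetric $H\in\fc$ whose eigenspaces are the joint eigenspaces of $\fc\cap\fp$. Every symmetric element of $\fc$ is then a polynomial in $H$.

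Let $\bG_0$, $\bK_0$ and $\fp_0$ be the centralizers of $\fc$ in $\bG$, $\bK$ and $\fp$. Thus $\bG_\Lambda\subset\bG_0$ and $\bK_0\subset\bK_H$. Let $\fy$ be the orthogonal complement of $\fp_0$ in $\fp$, and define the manifolds
\[ \cN=\{g^{-1}\Lambda g,\ g\in\bG_0\},\qquad \cB=\bK_0\backslash\bK_H . \]
Let $b(\cO)$ be the number of components of the compact manifold $\cB$.

If $\Lambda$ is semisimple, then $\Lambda\in\fc$ is normal, $\bG_0=\bG_\Lambda$ and $\cN$ is a point. In this case $\bG_\Lambda$ is closed under transposition, and hence so is the abelian algebra $\hat\fc$. Its elements are therefore normal, so $p(\Lambda)$ is semisimple for every $p$.

\medskip
For $Y\in\fp$ and $F\in\bK$, set $X(Y,F)=e^Y(e^{-Y}*F)$. By (Polar), this is a diffeomorphism $\fp\times\bK\to\bG$, with inverse given by
\[ e^{2Y}=XX^\top,\qquad F=[X]_Q . \]
In particular, $kX(Y,F)=X(kYk^\top,kF)$ for $k\in\bK$. For $\Lambda'\in\cO$, define
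\[ \Theta(\Lambda',Y,F)=X(Y,F)^{-1}\,\Lambda'\,X(Y,F). \]

\begin{prop}[Reduction to a compact ambiguity]\label{bundle}
The map $\Theta:\cN\times\fy\times\bK\to\cO$ is a surjective submersion. Its fibers are the orbits of the free action of $\bK_0$ given by
\[ k\cdot(\Lambda',Y,F)=(k\Lambda'k^\top,\ kYk^\top,\ kF). \]
\end{prop}

\begin{proof}
Consider the map $(g,Y,F)\mapsto gX(Y,F)$ from $\bG_0\times\fy\times\bK$ to $\bG$. By (Mostow), it is surjective and is a submersion at points with $g=I$, hence everywhere by left translation. Composing with $X\mapsto X^{-1}\Lambda X$ gives $\Theta(g^{-1}\Lambda g,Y,F)$. So $\Theta$ is a surjective submersion. It is clearly constant on $\bK_0$-orbits.

Suppose $\Theta(\Lambda_1,Y_1,F_1)=\Theta(\Lambda_2,Y_2,F_2)$, and write $X_i=X(Y_i,F_i)$. Since $\bG_\Lambda\subset\bG_0$, we have $X_2\in\bG_0X_1$. Thus, for some $S\in\fp_0$ and $k\in\bK_0$,
\[ X(Y_2,F_2)=e^SkX_1=e^SX(kY_1k^\top,kF_1). \]
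Uniqueness in (Mostow) gives $S=0$. So $Y_2=kY_1k^\top$ and $F_2=kF_1$, and then $\Lambda_2=k\Lambda_1k^\top$.
\end{proof}

A {\it cell} of a compact manifold is an open subset which is diffeomorphic to Euclidean space and dense in a connected component. By (Cells), finitely many cells cover $\cB$. Over a cell, the principal bundle $\bK_H\to\cB$ is trivial. So each cell has a smooth section, which we write as a map $\Gamma:\RR^{\dim\cB}\to\bK_H$.

\begin{prop}[Linearizing variables]\label{variables}
For each $w\in\cW$ and each cell of $\cB$, the map
\[ \cN\times\RR^{\dim\cB}\times\fy\times\fl^w\to\cO,\qquad(\Lambda',x,Y,Z)\mapsto\Theta\big(\Lambda',\,Y,\,\Gamma(x)F_w(Z)\big) \]
is a diffeomorphism onto an open set $\cU_{w,\Gamma}$. As $w$ ranges over $\cW$ and the cells range over a cover of $\cB$, these sets cover $\cO$. For fixed $w$ and one cell in each component of $\cB$, the $b(\cO)$ sets $\cU_{w,\Gamma}$ are disjoint and have dense union.
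\end{prop}

\begin{proof}
By Proposition \ref{cover}, the map $(k,x,Z)\mapsto k\,\Gamma(x)F_w(Z)$, with $k\in\bK_0$, is a diffeomorphism onto an open $\bK_0$-invariant set $\Omega_{w,\Gamma}\subset\bK$. So the condition $k=I$ defines a cross section for the action of $\bK_0$ on $\cN\times\fy\times\Omega_{w,\Gamma}$. Proposition \ref{bundle} gives the first claim. The sets $\Omega_{w,\Gamma}$ have the stated covering, disjointness and density properties in $\bK$, and by the same proposition these pass to the sets $\cU_{w,\Gamma}=\Theta(\cN\times\fy\times\Omega_{w,\Gamma})$.
\end{proof}

\subsection{Toda flows in linearizing variables}

\begin{prop}[Lifting the flow]\label{lift}
Let $\Lambda'\in\cO$ and $p(\Lambda')=A+J$, where $A\in\fk$ commutes with $\Lambda'$ and $J$. For any $Y\in\fp$ and $F\in\bK$, the solution of \eqref{Toda} starting at $\Theta(\Lambda',Y,F)$ is
\[ M(t)=\Theta\big(\Lambda',\ e^{-tA}Ye^{tA},\ e^{tJ}*F\big). \]
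\end{prop}

\begin{proof}
Let $X=X(Y,F)$ and factor $X^{-1}e^{tp(\Lambda')}X=Q(t)R(t)$. By \eqref{symes}, we have $M(t)=X_t^{-1}\Lambda'X_t$, where
\[ X_t=XQ(t)=e^{tp(\Lambda')}XR(t)^{-1}. \]
The first expression gives $X_tX_t^\top=e^{2Y}$. The second gives $[X_t]_Q=e^{tA}(e^{tJ}*F)$. Since $A$ commutes with $\Lambda'$, we may replace $X_t$ by $e^{-tA}X_t=X(e^{-tA}Ye^{tA},e^{tJ}*F)$.
\end{proof}

\begin{theo}[Toda flows linearize]\label{linear}
Suppose $p(\Lambda)$ is semisimple, with skew symmetric part $A$ and symmetric part $S$. Then each set $\cU_{w,\Gamma}$ is invariant under the flow \eqref{Toda}, and
\[ \dot\Lambda'=0,\qquad\dot x=0,\qquad\dot Y=[Y,A],\qquad\dot Z=[S^w,Z]. \]
\end{theo}

\begin{proof}
The matrices $A$ and $S$ belong to $\fc$, so they commute with each other, with $\Lambda$ and with $\bG_0$. Hence, for every $\Lambda'\in\cN$, we have $p(\Lambda')=A+S$ and $[A,\Lambda']=0$. Apply Proposition \ref{lift} with $J=S$. Conjugation by $e^{tA}\in\bK_0$ preserves $\fy$. Since $S$ is a polynomial in $H$, Equation \eqref{equiv} gives
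\[ e^{tS}*\big(\Gamma(x)F_w(Z)\big)=\Gamma(x)F_w(e^{tS^w}Ze^{-tS^w}).\qedhere \]
\end{proof}

As $p$ varies, the operators $Y\mapsto[Y,A]$ on $\fy$ are skew symmetric and commute, and the operators $Z\mapsto[S^w,Z]$ on $\fl^w$ are symmetric and commute. So there are orthonormal coordinates $y$ and $z$, independent of $p$, in which the former are block diagonal with blocks of size at most two and the latter are diagonal. Their eigenvalues are differences of eigenvalues of $A$ and of $S$, respectively. Since $p(\Lambda)$ is normal, $A$ and $S$ have eigenvalues $i\operatorname{Im}\alpha$ and $\operatorname{Re}\alpha$, for $\alpha$ in the spectrum of $p(\Lambda)$.

Cover $\cN$ by Euclidean charts and include their coordinates in $x$. This proves the implication (i)$\Rightarrow$(ii) and the last assertion of Theorem \ref{sharp}, for every $\bG$.

\begin{proof}[Proof of Theorem \ref{main}, for every $\bG$]
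Here $\cN$ is a point and every $p(\Lambda)$ is semisimple. So Proposition \ref{variables} and Theorem \ref{linear} give a finite atlas satisfying item 1, and item 3 with $b(\cO)$ in place of $2^r$.

For item 2, notice that $M=\Theta(\Lambda,Y,F)$ is orthogonally conjugate to $e^{-Y}\Lambda e^Y$, so it is normal if $Y=0$. Conversely, suppose $M$ is normal. By Schur's inequality, normal matrices minimize the norm in their conjugacy class, so $f(t)=|e^{-tY}\Lambda e^{tY}|^2$ is minimal at both $t=0$ and $t=1$. Writing $\Lambda$ in an orthonormal eigenbasis of $Y$ shows that $f$ is strictly convex unless $[Y,\Lambda]=0$. Hence $Y\in\fp_0\cap\fy=\{0\}$.

For item 4, suppose the spectrum is real. Then $\Lambda$ is symmetric, hence a polynomial in $H$, and $\bK_H=\bK_0$. So $\cB$ is a point and $b(\cO)=1$. Taking $\Gamma=I$, there is one dense chart for each $w\in\cW$, with the diagonal matrix $\Lambda^w$ at its origin. These origins are distinct, because $H$ commutes with $\bG_\Lambda$ and the matrices $H^w$ are distinct. A diagonal matrix in the chart has $Y=0$, by item 2. It is an equilibrium of the standard Toda flow, so $[\Lambda^w,Z]=0$. As $H$ commutes with $\fg_\Lambda$, we get $[H^w,Z]=0$, and so $Z=0$. Thus the origin is the only diagonal matrix in each chart. Since the charts cover $\cO$, item 4 follows.

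It remains to compute $b(\cO)$ in two cases. Let $\bG=\bGL$. The eigenspaces of $H$ are the kernels of the matrices $h(\Lambda)$, where $h$ ranges over the real irreducible factors of the minimal polynomial. On the kernel belonging to a real eigenvalue, $\Lambda$ is scalar. On the kernel belonging to a non-real pair of multiplicity $n_i$, it is a scalar plus a nonzero multiple of an orthogonal complex structure. Therefore
\[ \cB=\prod_{i=1}^r \mathrm{U}(n_i)\backslash\mathrm{O}(2n_i), \]
which has $2^r$ components. Finally, let $\fg$ be complex semisimple. Then $\bK_H$ is the centralizer of $iH\in\fk$ in the compact connected group $\bK$. The centralizer of a torus in such a group is connected, so $b(\cO)=1$.
\end{proof}

\begin{remark}
The same charts linearize $QR$ steps. Let $\bG=\bGL$, let $\Lambda$ be semisimple, and let $f$ be a real polynomial with $f(\Lambda)$ invertible. The polar decomposition is $f(\Lambda)=ke^S$, with $k\in\bK_0$ and $S\in\fc\cap\fp$. The computations above, with $f(\Lambda)$ in place of $e^{tp(\Lambda)}$, show that the step $M\mapsto[f(M)]_Q^\top\,M\,[f(M)]_Q$ is
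\[ (x,Y,Z)\mapsto(x,\ k^\top Yk,\ e^{S^w}Ze^{-S^w}). \]
\end{remark}

\section{Flows which do not linearize}\label{obstruction}

A flow is {\it topologically conjugate to a linear flow} near an equilibrium if there are a matrix $C$ and a homeomorphism $\phi$, from an open neighborhood of the equilibrium onto an open subset of $\RR^d$, such that $\phi(M(t))=e^{tC}\phi(M(0))$ along orbit segments in that neighborhood. Call an equilibrium {\it semistable} if it has the following two properties.
\begin{enumerate}
\item[(S1)] Each of its neighborhoods contains the entire forward orbits of all points of some nonempty open set.
\item[(S2)] It is the limit, as $t\to-\infty$, of a nonconstant orbit.
\end{enumerate}

\begin{lemma}\label{notlinear}
Near a semistable equilibrium, a flow is not topologically conjugate to a linear flow.
\end{lemma}

\begin{proof}
Suppose $\phi$ and $C$ exist. The image of the equilibrium lies in $\ker C$, so after a translation it is $0$. Apply (S1) to a compact neighborhood inside the domain of $\phi$. Then $e^{tC}u$ is bounded for $t\ge0$, for all $u$ in a nonempty open set. That set contains a basis, so $\sup_{t\ge0}\|e^{tC}\|<\infty$. By (S2), there is $u\ne0$ with $e^{-tC}u\to0$ as $t\to\infty$. Then $u=e^{tC}(e^{-tC}u)\to0$, a contradiction.
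\end{proof}

\begin{prop}[A semistable frame]\label{frame}
Let $J=S+N$, where $S\in\fp$, the matrix $N\in\fg$ is nilpotent and nonzero, and $[S,N]=0$. Then the flow $e^{tJ}*$ on $\bK$ has a semistable equilibrium.
\end{prop}

\begin{proof}
Let $\bG^\circ$ be the identity component of $\bG$. For each $j$, consider the spectral projections $P$ of $S$ on $\bigwedge^j\RR^n$ for which $X\mapsto PXv_j$ is not identically zero on $\bG^\circ$. Let $P_j$ be the one with the largest eigenvalue, $\mu_j$. Let $\nu_j\ge0$ be the largest integer such that
\[ a_j(X)=N^{\nu_j}P_jXv_j \]
is not identically zero on $\bG^\circ$. Here $N^{\nu_j}$ is a power of the derivation induced by $N$. By analyticity, all the $a_j$ are nonzero at some $X\in\bG^\circ$, and hence also at $F=[X]_Q\in\bK\cap\bG^\circ$.

Uniformly for $F'\in\bK\cap\bG^\circ$, we have
\[ \nu_j!\ t^{-\nu_j}e^{-\mu_jt}\,e^{tJ}F'v_j\to a_j(F')\qquad(t\to\infty). \]
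By \eqref{wedge}, it follows that $e^{tJ}*F'\to F_\infty$ as $(t,F')\to(\infty,F)$, where $F_\infty\in\bK$ satisfies $F_\infty v_j=a_j(F)/|a_j(F)|$. So $F_\infty$ is an equilibrium. It satisfies (S1): take the open set $e^{\tau J}*\cV$, for large $\tau$ and a small open neighborhood $\cV$ of $F$.

For (S2), let $F_0=\lim_{t\to\infty}e^{tS}*F$, so that $F_0v_j=P_jFv_j/|P_jFv_j|$. The vector $(e^{tJ}*F_0)v_j$ is the normalization of $e^{tN}P_jFv_j$. This is a polynomial in $t$ of degree $\nu_j$, with leading coefficient $a_j(F)/\nu_j!$. Therefore
\[ (e^{tJ}*F_0)v_j\to(-1)^{\nu_j}F_\infty v_j\qquad(t\to-\infty). \]
In other words, $e^{tJ}*F_0\to F_\infty E$ for a sign diagonal matrix $E$, which lies in $\bK$ because $\bK$ is closed. Since $[XE]_Q=[X]_QE$ for all $X$, the orbit of $F_1=F_0E$ tends to $F_\infty$ as $t\to-\infty$.

Suppose this orbit is constant. Then so is the orbit of $F_0$, and each $P_jFv_j$ is an eigenvector of the unipotent operator $e^N$. It is thus annihilated by $N$, and so $\nu_j=0$ for all $j$. By the definition of $\nu_j$, we get $NP_jXv_j=0$ for all $X\in\bG^\circ$. Take $X=e^{sN^\top}F$. As $N^\top\in\fg$ commutes with $S$, and hence with $P_j$,
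\[ \big(e^{-sN^\top}Ne^{sN^\top}\big)\,F_0v_j=0\qquad\text{for all $s$ and $j$}. \]
Differentiating at $s=0$, we see that $F_0^\top[N,N^\top]F_0$ annihilates every $v_j$, which means that it is strictly upper triangular. It is also symmetric, so it is zero. Then $N$ is normal and nilpotent, so $N=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}, for every $\bG$]
We proved (i)$\Rightarrow$(ii) after Theorem \ref{linear}, and (ii)$\Rightarrow$(iii) is trivial. Suppose (i) fails, and choose $\Lambda$ as in Subsection \ref{charts}. By (Jordan), the semisimple and nilpotent parts of $p(\Lambda)$ lie in $\hat\fc$. So
\[ p(\Lambda)=A+S+N,\qquad A\in\fc\cap\fk,\quad S\in\fc\cap\fp, \]
with $N\in\hat\fc$ nilpotent and nonzero. These three matrices commute with each other, with $\Lambda$ and with $\bG_\Lambda$. For $J=S+N$, let $F_\infty$ be the equilibrium given by Proposition \ref{frame}, and let $F_1$ lie on a nonconstant orbit as in (S2).

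The map $(Y,F)\mapsto\Theta(\Lambda,Y,F)$ from $\fp\times\bK$ to $\cO$ is continuous and open. By Proposition \ref{lift}, it takes the flow $(e^{-tA}Ye^{tA},e^{tJ}*F)$ to the Toda flow. The former preserves $|Y|$, so its equilibrium $(0,F_\infty)$ satisfies (S1). Hence so does the Toda equilibrium $M_\infty=F_\infty^\top\Lambda F_\infty$.

The Toda orbit of $M_1=F_1^\top\Lambda F_1$ tends to $M_\infty$ as $t\to-\infty$. If $M_1=M_\infty$, then $F_1F_\infty^\top\in\bG_\Lambda$ commutes with $J$. Then $F_1^\top JF_1=F_\infty^\top JF_\infty$ is upper triangular and, by \eqref{Fdot}, $F_1$ is an equilibrium, which is false. So $M_\infty$ is semistable, and (iii) fails by Lemma \ref{notlinear}.
\end{proof}

This also completes the proof of Theorem \ref{lie}.

\section{Linearizing SVD flows}\label{SVDsection}

As in \cite{LSMT}, we use one chart for $MM^\top$ and one for $M^\top M$. With repeated singular values, these two matrices determine $M$ only up to a compact manifold, whose coordinates are conserved.

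\begin{proof}[Proof of Theorem \ref{mainSVD}]
Set $H_1=\Sigma\Sigma^\top$, $H_2=\Sigma^\top\Sigma$ and
\[ \cB_\Sigma=\{\Sigma'\in\cO^{\svd}_\Sigma\ |\ \Sigma'\Sigma'^\top=H_1,\ \Sigma'^\top\Sigma'=H_2\}. \]
For orthogonal $k_1$ and $k_2$, the matrix $k_1^\top\Sigma k_2$ lies in $\cB_\Sigma$ exactly when each $k_i$ commutes with $H_i$. So $\cB_\Sigma$ is an orbit of a compact group, hence a compact manifold.

Apply Proposition \ref{cover} to $H_1$ in $\bGL(m,\RR)$ and to $H_2$ in $\bGL(n,\RR)$. Each map $Z_i\mapsto F_{w_i}(Z_i)^\top H_iF_{w_i}(Z_i)$ is a diffeomorphism onto an open subset $\cV_{w_i}$ of the orthogonal conjugacy class of $H_i$, and these subsets cover that class. It follows that
\[ (\Sigma',Z_1,Z_2)\mapsto M=F_{w_1}(Z_1)^\top\,\Sigma'\,F_{w_2}(Z_2),\qquad\Sigma'\in\cB_\Sigma, \]
is a diffeomorphism onto the open set where $MM^\top\in\cV_{w_1}$ and $M^\top M\in\cV_{w_2}$. Indeed, $Z_1$ and $Z_2$ are recovered smoothly from $MM^\top$ and $M^\top M$, and then $\Sigma'$ from $M$. These finitely many open sets cover $\cO^{\svd}_\Sigma$.

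Let the variables evolve by the diagonal system
\[ \dot\Sigma'=0,\qquad\dot Z_1=[q(H_1^{w_1}),Z_1],\qquad\dot Z_2=[p(H_2^{w_2}),Z_2], \]
and write $F_i=F_{w_i}(Z_i)$. By \eqref{equiv} and \eqref{Fdot},
\[ \dot F_1=F_1\,\Po\,q(MM^\top),\qquad\dot F_2=F_2\,\Po\,p(M^\top M). \]
So $M=F_1^\top\Sigma'F_2$ solves \eqref{SVD}. To finish, cover $\cB_\Sigma$ by finitely many cells.
\end{proof}

\section{Appendix: some standard facts}

We keep the notation of Section \ref{notation}.

\medskip\noindent(Polar) The map $(Y,Q)\mapsto e^YQ$ is a diffeomorphism $\fp\times\bK\to\bG$ \cite[Proposition 1.143]{Knapp}.

\medskip\noindent(Iwasawa) The sets $\bL$ and $\bU$ are closed subgroups of $\bG$. The exponential $\fl\to\bL$ and the product $\bK\times\bU\to\bG$ are diffeomorphisms \cite[Sections VI.4 and VII.2]{Knapp}.

\medskip\noindent(Jordan) The semisimple and nilpotent parts of a matrix in $\fg$ are polynomials in that matrix and belong to $\fg$ \cite[Section 4]{Borel}.

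\medskip\noindent(Normal form) A commuting family of semisimple matrices in $\fg$ lies in a Cartan subalgebra \cite[Chapter VII, \S2]{Bourbaki}. Every Cartan subalgebra is conjugate under $\bG$ to one which is closed under transposition \cite[Proposition 6.59]{Knapp}. Such a subalgebra is abelian, so it consists of normal matrices.

\medskip\noindent(Mostow) Let $\fc\subset\fg$ be closed under transposition, with centralizers $\bG_0$, $\bK_0$ and $\fp_0$ in $\bG$, $\bK$ and $\fp$. Let $\fy$ be the orthogonal complement of $\fp_0$ in $\fp$. Then $\bG_0=\exp(\fp_0)\bK_0$, and
\[ \fp_0\times\fy\times\bK\to\bG,\qquad(S,Y,Q)\mapsto e^Se^YQ \]
is a diffeomorphism \cite{Mostow}. Equivalently, the normal exponential map of the closed, totally geodesic submanifold $\bG_0/\bK_0$ of the Hadamard manifold $\bG/\bK$ is a diffeomorphism \cite[Section 3]{BO}.

\medskip\noindent(Cells) In a compact connected Riemannian manifold, the complement of the cut locus of a point is an open dense neighborhood of that point. It is diffeomorphic to a star-shaped open subset of the tangent space, hence to Euclidean space. By compactness, finitely many such sets cover the manifold.

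\end{document}
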